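\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Dujella's conjecture on integral points holds for almost all regular rational Diophantine triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dujella conjectured that, for a Diophantine triple $\{a,b,c\}$, the integral points on
$$y^2=(ax+1)(bx+1)(cx+1)$$
with $y\ne0$ come only from $x=0$ and the regular extensions $x=d_\pm$. A.~Jurasi\'c and M.~Jurasi\'c recently disproved this. We show that the conjectured list is complete for $100\%$ of regular rational Diophantine triples, ordered by height, even when $x$ ranges over the whole ring $\Z[a,b,c]$. We also prove Dujella's earlier conjecture on the integer triples $\{k-1,k+1,4k\}$ for a set of $k$ of density one. Finally, for fixed $a,b$ and almost all integers $c$, the point $x=(c-a-b)/(ab)$ used in the counterexamples is the only possible nontrivial integral point. The results are unconditional, with no restriction on the rank or on the size of the points.
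\end{abstract}

\noindent\textbf{Keywords.} Diophantine triples; elliptic curves; $S$-integral points; $2$-descent; interpolation determinants.

\noindent\textbf{2020 Mathematics Subject Classification.} 11D09, 11D45, 11G05.

\section{Introduction}

Three distinct positive rational numbers $a,b,c$ form a \emph{rational Diophantine triple} if $ab+1$, $ac+1$ and $bc+1$ are squares. The triple is \emph{regular} if $c=a+b+2\sqrt{ab+1}$. Among triples of integers, almost all are regular \cite{DujCount}. The problem of extending a triple leads to the elliptic curve
\begin{equation}\label{eq:curve}
E_{a,b,c}:\qquad y^2=(ax+1)(bx+1)(cx+1),
\end{equation}
which has points with $x=0$ and with
\[
x=d_\pm=a+b+c+2abc\pm2\sqrt{(ab+1)(ac+1)(bc+1)}.
\]
For a regular triple, $d_-=0$ and $d_+=2(a+b+c)+4abc$.

For integer triples, Conjecture~1.4.5 of \cite{DujBook} asserts that there are no further integral points, except for $x=-1$ when $1\in\{a,b,c\}$. The points at which all three factors are squares are governed by the regularity conjecture for quadruples, of which a proof has just been announced \cite{Reg}. The remaining points have been excluded in special families, either by computation or under a hypothesis on the subgroup in which they lie \cite{DujFam,DP,DujFib}. For example, Dujella \cite{DujFam} proved the assertion for $\{k-1,k+1,4k\}$ when $k\le1000$ or the rank is $1$, and conjectured it for all $k$. On the other hand, Jurasi\'c and Jurasi\'c \cite{JJ} found infinitely many triples $\{5,115,c\}$ for which $x=(c-a-b)/(ab)$ gives an additional integral point.

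This leaves the question of whether the conjecture describes the typical curve. We answer it affirmatively for regular rational triples (Theorem~\ref{thm:main}). There we call a point integral if $x\in\Z[a,b,c]$, which is the usual meaning when $a,b,c$ are integers. We also answer it for Dujella's family $\{k-1,k+1,4k\}$, and show that the point of \cite{JJ} is almost always the only exception when $a,b$ are fixed and $c$ runs through all integers (Theorem~\ref{thm:families}). We do not prove the density one statement for the set of all integer triples; see Remark~\ref{rem:integer}.

The proof has two steps. First, the small primes dividing $c$ and $b-a$ impose more quadratic conditions on the class of $cx+1$ modulo squares than the available classes can meet. A weighted sieve then shows that this class is almost always trivial. Second, we compare points on neighbouring curves. If many triples in a short arithmetic progression carry points of similar height, an interpolation determinant forces these points to come from polynomial identities. Effective height bounds leave only logarithmically many ranges of heights to consider.

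The descent is the one used in \cite{DujFam,DP}, and the averaging over lattices follows Daniel \cite{Dan}. The second step combines the determinant method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB} with rows of derivatives, as in Laurent's interpolation determinants, and with the Wronskian argument behind Shidlovskii's lemma.

\section{The descent conditions and the gap principle}

We first record the local information. If $b_1,b_2,b_3$ are distinct nonzero integers, put $n_1=b_3-b_2$, $n_2=b_3-b_1$ and $n_3=b_2-b_1$.

\begin{lemma}\label{lem:local}
Let $X\in\Q$ be such that $\prod(b_iX+1)$ is a nonzero square, and let $\delta$ be the squarefree integer in the square class of $b_3X+1$. Let $p\nmid 2n_1n_2$ be a prime such that $X\in\Z_p$ or $p\nmid b_1b_2b_3$. Then $p\nmid\delta$. Moreover, $\leg{\delta}{p}=1$ if
\begin{equation}\label{eq:B}
p\mid b_3,\qquad\text{or}\qquad p\mid n_3\ \text{ and }\ \leg{b_1(b_1-b_3)}{p}=1.
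\end{equation}
\end{lemma}

\begin{proof}
The product $(b_1X+1)(b_2X+1)$ also lies in the class of $\delta$. If $X\notin\Z_p$, this product divided by $X^2$ is congruent to $b_1b_2$, and both claims follow.

Let $X\in\Z_p$. A prime dividing $b_3X+1$ and another factor divides $n_1n_2$, so $p\nmid\delta$. If $p\mid b_3$, then $b_3X+1\equiv1$. If $p\mid n_3$, then either the first two factors are congruent units, or $X\equiv-1/b_1$ and $b_3X+1\equiv(b_1-b_3)/b_1$.
\end{proof}

We turn to the gap principle. Fix $0<\varepsilon<1$ and $C\ge1$, let $T\to\infty$, and let $L=T^\beta$, where $0<\beta\le\varepsilon/4$ will depend only on $\varepsilon$ and $C$. Suppose that we are given:
\begin{itemize}
\item polynomials $a_i,\delta_i\in\Q[z]$, $i=1,2,3$, of degree at most $2$, with coefficients of height at most $T^C$ and no zeros in $[0,L]$, the $a_i$ being distinct;
\item a set $S$ consisting of $\infty$ and of primes whose product is at most $T^C$, and a number $H\ge\log T$;
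\item a set $J\subset[0,L]\cap\Z$ and, for each $j\in J$, $S$-integers $x_j$ and $s_{ij}\ne0$, with $x_j$ of height at most $e^{CH}$, such that
\[
a_i(j)x_j+1=\delta_i(j)s_{ij}^2\qquad(i=1,2,3).
\]
\end{itemize}
Put $r_i=a_i/(a_3\delta_i)$. For $v\in S$ let $M_v\ge m_v>0$ be real numbers, and put
\[
\rho_v=\log(M_v/m_v),\qquad \Theta_v=|r_1(0)r_2(0)r_3(0)|_v^{1/2}M_vm_v^2.
\]
We make the following assumptions.
\begin{enumerate}
\item[(a)] On the complex disc $|z|\le R_\infty=T^\varepsilon$ we have $0<|r_i(z)|\le4|r_i(0)|$.
\item[(b)] For each prime $p\in S$ there is $\kappa\in\Z_p$, with $1+\kappa j\in\Z_p^\times$ for all $j\in J$, such that
\[
r_i(z)=r_i(0)(1+4c_iw),\qquad w=\frac{z}{1+\kappa z},\qquad |c_i|_p\le R_p^{-1},
\]
where $R_p>1$ and $\log R_p\ge\varepsilon\rho_v(\log T)/H$.
\item[(c)] For each $v\in S$, the square roots $\sqrt{r_i}$, which are analytic by (a) and (b), can be chosen so that the numbers $u_{ij}=s_{ij}/\sqrt{r_i}(j)$ satisfy $|u_{3j}|_v\le M_v$ and $|u_{ij}-u_{3j}|_v\le m_v$ for all $j\in J$.
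\item[(d)] $\sum_v\rho_v\le CH$ and $\prod_v\Theta_v\le e^{-H/6}$.
\item[(e)] No quotient $r_i/r_l$ with $i\ne l$ is a square in $\C(z)$.
\end{enumerate}
Note that $u_{ij}^2=a_3(j)x_j+a_3(j)/a_i(j)$. No upper bound is imposed on $H$.

\begin{proposition}\label{prop:gap}
If $\beta$ is small enough, then for all but $L^{1/2}T^{o(1)}$ elements $j\in J$ we have $x_j=x(j)$ for some $x\in\Q[z]$ such that each $(a_ix+1)/\delta_i$ is a square in $\Q(z)$. The bound depends only on $\varepsilon$, $C$, $\beta$ and $T$.
\end{proposition}

\begin{proof}
Let $K$ be a large constant, $A=\lceil KH/\log T\rceil$ and $\mu=\lfloor H/(K\log T)\rfloor$. Consider the matrix with rows $(j,l)$, where $j\in J$ and $0\le l\le\mu$, and columns $(i,n)$, where $1\le i\le3$ and $0\le n<A$. Its entry is the coefficient of $(z-j)^l$ in
\[
z^ns_{ij}\sqrt{r_i(z)/r_i(j)}\in\Q[[z-j]].
\]
We claim that its rank is less than $3A$. Suppose that $\mathcal D$ is a nonzero minor of order $3A$. By the binomial series, each row becomes $S$-integral on multiplication by a positive integer of size $T^{O(\mu)}$. The product formula gives
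\begin{equation}\label{eq:lower}
\sum_{v\in S}\log|\mathcal D|_v\ge-O(AH/K).
\end{equation}

Let $p\in S$. A unipotent change of columns replaces $z^n$ by $w^n(1+\kappa z)^{A-1}$. Let $\mathbf b_k$ and $\mathbf b_{ik}$, for $k\ge0$ and $i=1,2$, be the columns of Taylor coefficients of
\[
u_{3j}w^k(1+\kappa z)^{A-1}\qquad\text{and}\qquad(u_{ij}-u_{3j})w^k(1+\kappa z)^{A-1}.
\]
Their entries are bounded by $M_p$ and $m_p$, respectively. Expanding $\sqrt{r_i}$ in powers of $w$ writes the column $(i,n)$ as a combination of the $\mathbf b_k$ and, if $i\ne3$, of the $\mathbf b_{ik}$. The coefficients are bounded by $|r_i(0)|_p^{1/2}R_p^{n-k}$.

Now expand $\mathcal D$ by multilinearity. A nonzero term uses $A-t_i$ distinct vectors $\mathbf b_{ik}$, with $t_i\ge0$, and $A+t$ distinct vectors $\mathbf b_k$, where $t=t_1+t_2$. In such a term,
\[
\sum k-\sum n\ge\binom{A+t}2+\binom{A-t_1}2+\binom{A-t_2}2-3\binom A2\ge\frac{t^2}2.
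\]
It follows that
\begin{equation}\label{eq:upper}
|\mathcal D|_p\le\Theta_p^A\max_{t\ge0}e^{t\rho_p}R_p^{-t^2/2}\le\Theta_p^A\exp\Bigl(\frac{\rho_p^2}{2\log R_p}\Bigr).
\end{equation}

At $\infty$ we argue in the same way with $\kappa=0$. By Cauchy's inequalities, the bounds for the coefficients gain a factor $2$, and those for the entries gain a factor $(2L)^k=2^{-k}(4L)^k$. We use the factors $2^{-k}$ to sum the series. This gives \eqref{eq:upper} with $R_\infty/(4L)$ in place of $R_p$, and with an additional factor $(3A)!\,8^{3A}(4L)^{3A^2/2}\le L^{2A^2}$. Hence, by (b) and (d),
\[
\sum_{v\in S}\log|\mathcal D|_v\le-\frac{AH}6+O\Bigl(\frac{H^2}{\log T}\Bigr)+2A^2\log L
\le AH\Bigl(-\frac16+O(1/K)+O(K\beta)\Bigr).
\]
This contradicts \eqref{eq:lower} if we choose first $K$ large and then $\beta$ small.

Consequently there are $P_i\in\Q[z]$ of degree less than $A$, not all zero, such that
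\[
\Phi_j(z)=\sum_iP_i(z)s_{ij}\sqrt{r_i(z)/r_i(j)}
\]
vanishes at $z=j$ to order greater than $\mu$, for every $j\in J$.

Suppose that $\mu\ge4$. By (e), the nonzero functions among the $P_i\sqrt{r_i}$ are linearly independent. The square of their Wronskian is therefore a nonzero rational function, of degree $O(A)$. Since $\Phi_j$ is a nontrivial combination of these functions, the Wronskian vanishes to order at least $\mu-1$ at each $j\in J$. Thus $|J|\ll A/\mu\ll1$.

Suppose that $\mu<4$. Then $H\ll\log T$ and $A\ll1$, and by Cramer's rule we may take the $P_i$ of height $T^{O(1)}$. Multiply the conjugates of $\sum P_i\sqrt{(a_ix+1)/\delta_i}$ over $\Q(z,x)$ and clear denominators. We obtain a polynomial of bounded degree and height $T^{O(1)}$ which vanishes at every $(j,x_j)$. It is nonzero, because the three square roots are linearly independent over $\Q(z,x)$.

We use the quantitative Hilbert irreducibility theorem \cite{Wal}: an irreducible polynomial in $\Z[z,x]$ of bounded degree, of height $T^{O(1)}$, and of degree at least $2$ in $x$, has a rational root for at most $L^{1/2}T^{o(1)}$ integers $z\in[0,L]$. So we need only consider factors of degree $1$ in $x$, which define functions $x(z)\in\Q(z)$. The same theorem disposes of those for which some $(a_ix+1)/\delta_i$ is not a square.

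Finally, let $x(z)=f(z)/g(z)$ with coprime $f,g\in\Z[z]$ and $g$ nonconstant. If $x(j)$ is an $S$-integer, then every prime factor of $g(j)$ lies in $S$ or divides the resultant of $f$ and $g$. There are only $T^{o(1)}$ such integers of size $T^{O(1)}$, and hence only $T^{o(1)}$ such $j$.
\end{proof}

\begin{remark}\label{rem:constant}
Suppose that $a_1,a_2,\delta_1,\delta_2$ are constant and that $r_1/r_3$ is not a square in $\C(z)$. Then (e) fails, but the Wronskian of a basis of the span of the $P_i\sqrt{r_i}$ still accounts for all $j$ with $\Phi_j\not\equiv0$. If $\Phi_j\equiv0$, then $P_3=0$ and $P_1s_{1j}+P_2s_{2j}=0$. This determines $s_{1j}/s_{2j}$, and hence $x_j$. So the proposition remains true after we remove those $j$ for which $x_j$ equals one particular number.
\end{remark}

\section{Regular rational triples}

The \emph{height} of a triple is the largest of the three coprime positive integers proportional to $a,b,c$. Our main result is as follows.

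\begin{theorem}\label{thm:main}
As $N\to\infty$, the following holds for a proportion tending to $1$ of the regular rational Diophantine triples $\{a,b,c\}$ of height at most $N$. If $(x,y)$ is a rational point on $E_{a,b,c}$ with $x\in\Z[a,b,c]$, then $x=0$ or $x=d_+$.
\end{theorem}

To prepare for the proof, we parametrize the triples. The binary quadratic form with coefficients $a,\ c-a-b,\ b$ has discriminant $4$, so it splits over $\Q$. Therefore
\begin{equation}\label{eq:param}
(a,b,c)=\frac2{|\Delta|}(b_1,b_2,b_3),\qquad b_i=\xi_i\eta_i,\qquad\Delta=\xi_1\eta_2-\xi_2\eta_1,
\end{equation}
where $\xi,\eta\in\Z^3$ are primitive, have coordinate sum $0$, and have their first two coordinates positive. Conversely, every such pair with $\Delta\ne0$ and $b_1\ne b_2$ gives a regular triple, and each triple arises boundedly often. The height is $|\xi|\,|\eta|$, where $|\cdot|$ is the maximum norm. Hence there are $\asymp N^2\log N$ triples of height at most $N$. Also $\Z[a,b,c]\subset\Z[1/\Delta]$.

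Fix a small $\varepsilon>0$. Let $V\to\infty$ and
\begin{equation}\label{eq:box}
V^\varepsilon\le U\le V^{1-\varepsilon}.
\end{equation}
By a \emph{pair} we now mean two primitive vectors $\xi,\eta$ of coordinate sum $0$, with arbitrary signs, such that $|\xi|\le U$ and $|\eta|\le V$. Put
\[
\ell=\log\log V,\qquad y_0=\log\ell,\qquad y_1=\exp\bigl((\log V)^{0.01}\bigr),\qquad y_2=\exp\bigl((\log V)^{0.99}\bigr).
\]
We call a pair \emph{typical} if:
\begin{enumerate}
\item[(T1)] $\Delta n_1n_2n_3\ne0$, and $|\xi_i|\ge U/\log V$, $|\eta_i|\ge V/\log V$ for all $i$;
\item[(T2)] no prime $p>y_0$ divides both $\xi_i$ and $\eta_i$ for some $i$, or both $n_1$ and $n_2$;
\item[(T3)] the part of $|b_1b_2b_3|$ composed of primes $p\le y_0$ is at most $\log V$.
\end{enumerate}
All but $o(U^2V^2)$ pairs are typical. This is clear for (T1). For (T3), the logarithm of the part in question has mean $O(\log y_0)$. A prime violating (T2) divides $\xi_1\xi_2\xi_3(\xi_1^2+\xi_1\xi_2+\xi_2^2)$, which holds for $O(U^2/p+U)$ vectors $\xi$. It also divides a primitive linear form in $\eta$, which holds for $O(V^2/p+V)$ vectors $\eta$. Each $\xi$ gives $O(\log V)$ such primes, so summing over $p>y_0$ gives $o(U^2V^2)$.

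A prime dividing $\Delta$ and $b_i$ divides both $\xi_i$ and $\eta_i$. So for a typical pair the common prime factors of $\Delta$ and $b_1b_2b_3$ are at most $y_0$. In particular, $1/b_i\notin\Z[1/\Delta]$.

We need a bound for the sums $\sigma(m)=\sum_{y_0<p\le y_2}\leg mp p^{-1}$.

\begin{lemma}\label{lem:char}
There is a set $\mathcal E$ of nonzero integers with $\sum_{m\in\mathcal E}1/|m|\ll(\log V)/y_1$, such that $\sigma(m)\le0.01\ell+O(1)$ for every nonsquare $m\notin\mathcal E$ with $|m|\le V^3$.
\end{lemma}

\begin{proof}
For a real nonprincipal character $\chi$ modulo $k$ and $k\le P\le P'$, the sum $\sum_{P<p\le P'}\chi(p)/p$ is bounded above by an absolute constant \cite[Chapter~22]{Kou}. Hence the primes exceeding $\max(y_1,|m/2|^{1/3})$ contribute at most $O(1)$ to $\sigma(m)$. The primes up to $y_1$ contribute at most $0.01\ell+O(1)$. This settles the case $|m|\le y_1^3$. For $M\ge y_1^3$, periodicity gives
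\[
\sum_{M<|m|\le2M}\Bigl(\sum_{y_1<p\le\min(y_2,M^{1/3})}\leg mp\frac1p\Bigr)^2\ll\frac M{y_1}+M^{2/3}\ll\frac M{y_1}.
\]
Let $\mathcal E$ consist of those $m$, in dyadic ranges up to $V^3$, for which the inner sum exceeds $1$.
\end{proof}

\begin{lemma}\label{lem:descent}
For all but $o(U^2V^2)$ pairs the following holds. If $X\in\Z[1/\Delta]$ and $\prod(b_iX+1)$ is a square, then each $b_iX+1$ is a nonzero square.
\end{lemma}

\begin{proof}
We consider only typical pairs, so no factor vanishes. By symmetry, it is enough to count the pairs for which some $X$ has $\delta\ne1$ in Lemma~\ref{lem:local}. Call them \emph{bad}.

Every prime factor $p>y_0$ of $\delta$ divides exactly one of $n_1,n_2$. So $\delta$ determines, for $i=1,2$, a divisor of the part of $|n_i|$ composed of primes $p>y_0$. Let $q_i$ be the smaller of this divisor and its complementary divisor in that part. Then $q_1,q_2$ are coprime, $q_i\mid n_i$ and $q_i\le Q=\sqrt{2UV}$. Modulo squares,
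\[
\delta\equiv m\,n_1^{e_1}n_2^{e_2},\qquad m=gq,\qquad q=q_1q_2,\qquad e_i\in\{0,1\}.
\]
Here $g$ is a squarefree integer, of either sign, with no prime factor above $y_0$, so it has $O(\ell)$ possible values. If $e_1=e_2=0$, then $m$ is not a square.

\emph{The weight.} Among the primes $y_0<p\le y_2$, let $\mathcal A$ be the set of those dividing $n_1n_2$. Let $\mathcal B$ be the set of those which do not divide $n_1n_2$ and satisfy \eqref{eq:B}. Choose $\xi\not\equiv0$ and $\eta$ at random modulo $p$. If $p\mid n_3$, then $(\eta_1,\eta_2)\equiv\lambda(\xi_2,\xi_1)$ for some $\lambda$, and
\[
b_1(b_1-b_3)\equiv-\lambda^2\xi_1\xi_2(\xi_1^2+\xi_1\xi_2+\xi_2^2).
\]
By Hasse's bound, the events $p\in\mathcal A$ and $p\in\mathcal B$ have probabilities $2/p$ and $5/(2p)$, up to $O(p^{-3/2})$. We have $y_2=V^{o(1)}$ and $\sum_{y_0<p\le y_2}1/p\sim0.99\ell$. Tur\'an's second moment argument therefore allows us to assume that
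\begin{equation}\label{eq:normal}
|\mathcal B|-|\mathcal A|\ge0.49\ell,\qquad|\mathcal A|+|\mathcal B|\le5\ell.
\end{equation}
Given $g,q_i,e_i$, define $W=\prod_{y_0<p\le y_2}(1+v_p)$, where
\[
v_p=-\tfrac12\ \ (p\in\mathcal A),\qquad v_p=\leg{m\,n_1^{e_1}n_2^{e_2}}p\ \ (p\in\mathcal B),\qquad v_p=0\ \text{ otherwise}.
\]
Always $W\ge0$. For a bad pair and its own data $g,q_i,e_i$, Lemma~\ref{lem:local} gives $W=2^{|\mathcal B|-|\mathcal A|}\ge(\log V)^{1/3}$. It is thus enough to prove that
\begin{equation}\label{eq:goal}
\sum_{g,q_i,e_i}\ \sum_{\xi,\eta}W\ll U^2V^2(\log V)^{1/10},
\end{equation}
where the inner sum is over the pairs satisfying \eqref{eq:normal}, $q_1\mid n_1$ and $q_2\mid n_2$.

\emph{Local means.} For $p\nmid q$, the mean of $v_p$ is
\[
-\frac1p+\frac\theta p\leg mp+O(p^{-3/2}),
\]
where $\theta=5/2,\ 0,\ 1/2$ for $e_1+e_2=0,\ 1,\ 2$, respectively. In the second case, multiplying $\eta$ by a nonresidue preserves the event $p\in\mathcal B$ and changes the sign of the symbol. In the third case, $n_1n_2$ is a square when $p\mid n_3$. When $p\mid b_3$ it is congruent to $-\xi_1^2\eta_1\eta_2$ or $-\eta_1^2\xi_1\xi_2$, whose symbol has mean zero.

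\emph{Truncation.} Each of the $\omega'(q)$ prime factors $p\le y_2$ of $q$ contributes $1/2$ to $W$. Let $k$ run over squarefree products of the other primes in $(y_0,y_2]$. Put $v_k=\prod_{p\mid k}v_p$, and let $I_k$ indicate that all $p\mid k$ lie in $\mathcal A\cup\mathcal B$. With $K=\lceil100\ell\rceil$, put
\[
W^*=\sum_{\omega(k)\le K}v_k+2^{K+1}\sum_{\omega(k)=K+1}I_k.
\]
If at most $K$ of these primes lie in $\mathcal A\cup\mathcal B$, then $W=2^{-\omega'(q)}W^*$. Otherwise the second sum dominates the first. So $W^*\ge0$ always, and we may sum $2^{-\omega'(q)}W^*$ without requiring \eqref{eq:normal} or the primitivity of $\eta$.

Write $\langle W^*\rangle$ for the mean of $W^*$ over residue classes. It differs from the full Euler product by $O(\sum_{i>K}(10\ell)^i/i!)$. Hence
\begin{equation}\label{eq:mean}
\langle W^*\rangle\ll\frac{\ell^2}{\log y_2}\,e^{\theta\sigma(m)}+(\log V)^{-10}.
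\end{equation}

\emph{Counting lattice points.} Fix $\xi$. Then $n_1,n_2$ are independent primitive linear forms in $\eta$. The conditions $q_i\mid n_i$ define a lattice of index $q$, whose first minimum $\lambda$ satisfies $\lambda\ll Q\ll V$. The number of its points with $|\eta|\le V$ in a given class modulo $k$ differs from the expected number by $O(V/\lambda)$. We claim that
\[
\sum_{q_1,q_2\le Q}\frac1\lambda\le QV^{o(1)}.
\]
Indeed, a vector of size $O(Q)$ with $n_1n_2\ne0$ lies in $V^{o(1)}$ of the lattices. The nonzero vectors with $n_1n_2=0$ lie on two lines, and each is in at most $QV^{o(1)}$ lattices. Summing $1/|\eta|$ proves the claim.

All moduli $k$ in $W^*$ are $V^{o(1)}$. The primitive $\xi$ are equidistributed among the primitive classes modulo $k$, with error $UV^{o(1)}$. Thus the left side of \eqref{eq:goal} is
\[
\ll U^2V^2\sum_{g,q_i,e_i}\frac{2^{-\omega'(q)}}q\langle W^*\rangle+(U^2VQ+UV^2)V^{o(1)}.
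\]
The last term is $o(U^2V^2)$ by \eqref{eq:box}.

We insert \eqref{eq:mean} and use $\sum_{q_1,q_2}2^{-\omega'(q)}/q\ll(\log V)^2/\log y_2$. By Lemma~\ref{lem:char}, the nonsquares $m\notin\mathcal E$ contribute $O(\ell^3(\log V)^{0.045})$ to the sum. The $m\in\mathcal E$ contribute at most $(\log V)^{O(1)}y_1^{-1/2}$, by the Cauchy--Schwarz inequality. If $m$ is a square, then $\theta\le1/2$, and the sum of $1/q$ over these data is bounded, so they contribute $O(1)$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Split the pairs in \eqref{eq:param} into dyadic ranges $|\xi|\asymp U$, $|\eta|\asymp V$, where we may assume $U\le V$. For large $N$, the ranges which violate \eqref{eq:box}, or have $V<N^{1/4}$, contain $O(\varepsilon N^2\log N)$ triples. It is therefore enough to show that each of the other ranges contains $o(U^2V^2)$ exceptions.

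Write $(a_1,a_2,a_3)=(a,b,c)$. We apply Lemma~\ref{lem:descent} with $X=2x/|\Delta|$. It remains to count the typical pairs for which there is $x\in\Z[1/\Delta]$, different from $0$ and $d_+$, with
\[
a_ix+1=s_i^2\ne0\qquad(i=1,2,3).
\]
Choose one such $x$ for each of these pairs. Fix $\xi$ and $\Delta$, let $S$ consist of $\infty$ and the primes dividing $\Delta$, and put $T=V^{1/2}$. Note that $|S|=o(\log V)$. We shall divide the pairs into $V^{o(1)}$ classes and apply Proposition~\ref{prop:gap}, with $\varepsilon/10$ in place of $\varepsilon$.

\emph{The classes.} Let $\nu$ be twice the part of $b_1b_2b_3$ composed of primes in $S$. Then $\nu\le2\log V$, and we fix its value. Put $h_v=\log\max(1,|s_3|_v)$, so that $h=\sum_{v\in S}h_v$ is the logarithmic height of $s_3$. The numerator of $s_3^2-1=a_3x\ne0$ is divisible by the part of $b_3$ prime to $\Delta$, which exceeds $V$. Hence $h\ge\log T$.

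In the other direction, we use the effective bound of B\'erczes, Evertse and Gy\H{o}ry \cite[Theorem~2.2]{BEG}. For a separable cubic $f\in\Z[X]$ of height $B$, it bounds the logarithmic height of the $S$-integral solutions of $y^2=f(X)$ by $(2|S|)^{O(|S|)}(2B\prod_{p\in S}p)^{O(1)}$. So $h\le V^{O(1)}$, and we may fix one of $O(\log V)$ numbers $H\ge\log T$ with $H\le h<2H$.

We also fix the numbers $h_v'$ obtained by rounding $h_v$ down to a multiple of $\tau=H/(100|S|)$. There are $e^{O(|S|)}=V^{o(1)}$ choices.

\emph{Approximation.} At $v\in S$, let $u_3=s_3$ and $u_i=s_i\sqrt{a_3/a_i}$, with the sign chosen so that $|u_i-u_3|_v\le|u_i+u_3|_v$. Since $u_i^2-u_3^2=b_3/b_i-1$, we get
\[
|u_i-u_3|_v\le C_ve^{-h_v},\qquad C_\infty=2(\log V)^2,\qquad C_p=|2\nu|_p^{-1}.
\]
Take $M_v=C_ve^{h'_v+\tau}$ and $m_v=C_ve^{-h'_v}$. Then $\sum\rho_v\le5H$ and $\prod M_vm_v^2\le(\log V)^{O(1)}e^{-0.98H}$.

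\emph{The progressions.} For $p\mid\Delta$, let $k_p\ge0$ be maximal with $p^{k_p}\le T^{\varepsilon\rho_p/(10H)}$. Put
\[
q=\nu^2\prod_{p\mid\Delta}p^{k_p}\le4V^{\varepsilon/4}(\log V)^2.
\]
The vectors $\eta$ with the given $\Delta$ form a progression of difference $\xi$ with $O(V/U)$ terms. As $qL\le V/U$, those in our class can be covered by $O(V/(UL))$ blocks $\{\eta+qj\xi:0\le j\le L\}$, each starting at a member of the class. For one block take
\[
a_i(z)=\frac{2\xi_i(\eta_i+qz\xi_i)}{|\Delta|},\qquad\delta_i=1.
\]
These linear polynomials have distinct roots, so (e) holds. Condition (a) follows from (T1) and \eqref{eq:box}. For $i=1,2$ we have
\[
\frac{r_i(z)}{r_i(0)}=1\pm\frac{q\Delta}{\eta_i\eta_3}\cdot\frac z{1+\kappa z},\qquad\kappa=\frac{q\xi_3}{\eta_3}.
\]
If $p\mid\nu$, then $\kappa\in p\Z_p$. If $p\in S$ and $p\nmid\nu$, then $1+\kappa j=(\eta_3+qj\xi_3)/\eta_3$ is a quotient of units for each member of the class. So (b) holds with $R_p=p^{k_p+1}$. Condition (c) holds after a further division into $4^{|S|}$ classes according to the signs of the square roots. Condition (d) holds because $\prod_{v\in S}|r_1(0)r_2(0)|_v\le(\log V)^{O(1)}$.

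By Proposition~\ref{prop:gap}, all but $L^{1/2}V^{o(1)}$ of the chosen points in a block are values of polynomials $x(z)$ for which every $a_i(z)x(z)+1$ is a square. Filipin and Jurasi\'c \cite{FJ} proved that every Diophantine quadruple $\{a,b,c,d\}$ of nonzero polynomials in $\mathbb R[z]$, not all constant, satisfies $(a+b-c-d)^2=4(ab+1)(cd+1)$, that is, $d=d_\pm$. The $a_i(z)$ form a regular triple, and $a_i(z)^2+1$ is not a square. Hence $x(z)=0$ or $x(z)=d_+(z)$, and these values were excluded.

So each block contains at most $L^{1/2}V^{o(1)}$ members of the class. There are $O(U^2)$ vectors $\xi$ and $O(UV)$ values of $\Delta$. The number of pairs in question is therefore at most $U^2V^{2+o(1)}L^{-1/2}=o(U^2V^2)$.
\end{proof}

\begin{corollary}
For almost every regular rational Diophantine triple $\{a,b,c\}$, the number $d_+$ is the only nonzero element of $\Z[a,b,c]$ which extends it to a rational Diophantine quadruple.
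\end{corollary}

\begin{proof}
Any extension is the $x$-coordinate of a rational point on $E_{a,b,c}$.
\end{proof}

\section{Two families of integer triples}

When $b-a$ is fixed, the gap principle can be applied in every descent class, and no sieve is needed.

\begin{theorem}\label{thm:families}\leavevmode
\begin{enumerate}
\item For a set of integers $k\ge2$ of density one, every integral point on $E_{k-1,k+1,4k}$ has $x=0$ or $x=16k^3-4k$.
\item Let $0<a<b$ be integers. For a set of positive integers $c$ of density one, every integral point on \eqref{eq:curve} has $x=0$, or $x=(c-a-b)/(ab)$, or $x=-1$ and $a=1$.
\end{enumerate}
\end{theorem}

In the second part, $\{a,b,c\}$ is not required to be a Diophantine triple. We first find the polynomial points.

\begin{lemma}\label{lem:sections}
Let $(a_1,a_2,a_3)$ be $(t-1,t+1,4t)$ or $(a,b,t)$. Suppose that $x\in\Q[t]$ and that $\prod(a_ix+1)$ is a nonzero square. In the first case each $a_ix+1$ is a square. In the second case $x=0$ or $x=(t-a-b)/(ab)$.
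\end{lemma}

\begin{proof}
A root of $a_ix+1$ of odd multiplicity is a root of another factor, and hence of some $a_i-a_l$ with $l\ne i$.

In the first case, $a_1x+1$ takes the value $1$ at $t=1$, so it is a square or $3t+1$ times a square. Suppose the latter, and consider $t=1/3$, where $a_2=a_3$ and $3t+1=2$. If $a_2x+1$ vanishes there, then $a_1x+1$ takes the value $3/2$, which is not twice a square. Otherwise $(a_2x+1)(a_3x+1)$ is a square in $\Q((t-1/3))$. Then so is $3t+1$, which is false. Thus $a_1x+1$ is a square. The symmetry $(t,x)\mapsto(-t,-x)$ gives the same for $a_2x+1$, and the claim follows.

In the second case, a constant $x$ must be $0$. If $x$ is linear, then $x(a)=-1/a$ and $x(b)=-1/b$, which gives the stated polynomial. Call the corresponding point $P$. Putting $X=abtx$ gives the rational elliptic surface $Y^2=(X+ab)(X+at)(X+bt)$. It has three fibres of type $I_2$, and one of type $I_0^*$ at infinity. By the Shioda--Tate formula, its rank over $\C(t)$ is $1$. At infinity, $P$ reduces to a nonzero element of the additive group. A point with $\deg x>1$ would be a nonzero element of the kernel of reduction, which is torsion-free. It would then be independent of $P$, a contradiction.
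\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:families}]
We use the notation of Lemma~\ref{lem:sections} and count integers $t\in(T,2T]$. If $x<0$, no factor is positive, so $y=0$, $x=-1$ and $a_1=1$. Let $x\ge1$. Then
\[
a_ix+1=\delta_is_i^2,\qquad\delta_1=d_2d_3,\quad\delta_2=d_1d_3,\quad\delta_3=d_1d_2,
\]
with positive integers $s_i$ and $d_i\mid n_i$. Here $n_1=a_3-a_2$ and $n_2=a_3-a_1$ are primitive linear polynomials in $t$, and $n_3=a_2-a_1$ is constant. Put $D=d_1d_2$.

In the second family we first discard the solutions with $x\le T^3$ and $D\le T^{3/4}$. For given $D$, the condition that $(ax+1)(bx+1)/D$ be a square is a generalized Pell equation with right side $(b-a)^2$. It leaves $O(\log T)$ values of $x$. For each of them, $Ds_3^2\equiv1\pmod x$ and $s_3\ll\sqrt{Tx/D}$, which leaves $T^{o(1)}\sqrt{T/D}$ values of $t$. So we discard at most $T^{7/8+o(1)}$ values in all.

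In both families put $q_i=\min(d_i,n_i/d_i)\le3\sqrt T$ for $i=1,2$. For fixed $\varepsilon$ and large $T$, the number of integers up to $7T$ with a divisor in $[T^{1/2-\varepsilon},3\sqrt T]$ is $O(\varepsilon^{0.08}T)$ \cite{Ford}. Since $\varepsilon$ is arbitrary, it suffices to obtain the bound $o(T)$ when $q_1\le T^{1/2-\varepsilon}$.

Fix $d_3,q_1,q_2$, and fix for each $i$ whether $q_i=d_i$ or $q_i=n_i/d_i$. Then $t$ lies in one class modulo $q=\operatorname{lcm}(q_1,q_2)$, and $q_1q_2\ll q\le3T^{1-\varepsilon}$. Take $L$ from Proposition~\ref{prop:gap} with $\varepsilon/2$ in place of $\varepsilon$. Cover the relevant $t$ by blocks $t=t_0+qj$, $0\le j\le L$. The number of blocks, over all choices, is $O(T(\log T)^2/L)$. On a block, the $a_i$ and $\delta_i$ are polynomials in $j$, and (a) holds. We take $S=\{\infty\}$, so that (b) is empty.

By the effective bound quoted in Section~3, $\log x\le T^{O(1)}$. So $x$ lies in one of $O(\log T)$ intervals $[X_0,X_1]$ with $X_1\le X_0e^{H/10}$, where $e^H=TX_0$. We make $T^3$ one of the endpoints. Condition (c) holds with
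\[
M_\infty\asymp\sqrt{TX_1},\qquad m_\infty\asymp\frac{\sqrt T}{a_1\sqrt{X_0}},\qquad\text{so that}\quad\Theta_\infty\ll\frac{e^{H/20}}{a_1D}\sqrt{\frac T{X_0}}.
\]
We have $a_1\asymp T$, or $D\gg T^{3/4}$, or $X_0\ge T^3$. In each case $\Theta_\infty\ll e^{-H/5}$, and (d) follows.

The nonconstant polynomials among $a_1,a_2,a_3,n_1,n_2$ have distinct roots. So (e) holds, except in the second family when $d_1$ and $d_2$ are both constant. There we use Remark~\ref{rem:constant}. For a fixed $x\ge1$, the integers $D(tx+1)$ form a nonconstant arithmetic progression, and such a progression has $O(L^{3/4})$ squares among $L+1$ consecutive terms, uniformly \cite{BGP}.

Hence, apart from $T^{1+o(1)}L^{-1/4}=o(T)$ values of $t$, each remaining $x$ is the value of a polynomial point. For the second family, Lemma~\ref{lem:sections} finishes the proof. For the first, it shows that $\{t-1,t+1,4t,x\}$ is a Diophantine quadruple, and Dujella \cite{DujQuad} proved that this forces $x=16t^3-4t$.
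\end{proof}

\begin{remark}\label{rem:integer}
The regular integer triples are those with $|\Delta|\le2$ in \eqref{eq:param}. They have density zero among the rational ones, so Theorem~\ref{thm:main} says nothing about them. For fixed $\xi$ they provide about $V/U$ vectors $\eta$ instead of $V^2$. This is too few for the lattice point count in Lemma~\ref{lem:descent}, where the modulus $q$ can be as large as $UV$.
\end{remark}

\begin{thebibliography}{99}\small

\bibitem{BEG} A. B\'erczes, J.-H. Evertse and K. Gy\H{o}ry, Effective results for hyper- and superelliptic equations over number fields, \emph{Publ. Math. Debrecen} 82 (2013), 727--756.

\bibitem{BGP} E. Bombieri, A. Granville and J. Pintz, Squares in arithmetic progressions, \emph{Duke Math. J.} 66 (1992), 369--385.

\bibitem{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, \emph{Duke Math. J.} 59 (1989), 337--357.

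\bibitem{Dan} S. Daniel, On the divisor-sum problem for binary forms, \emph{J. Reine Angew. Math.} 507 (1999), 107--129.

\bibitem{Reg} \emph{Determinants and the regularity of Diophantine quadruples}, arXiv:2612.32603.

\bibitem{DujQuad} A. Dujella, The problem of the extension of a parametric family of Diophantine triples, \emph{Publ. Math. Debrecen} 51 (1997), 311--322.

\bibitem{DujFam} A. Dujella, A parametric family of elliptic curves, \emph{Acta Arith.} 94 (2000), 87--101.

\bibitem{DujCount} A. Dujella, On the number of Diophantine $m$-tuples, \emph{Ramanujan J.} 15 (2008), 37--46.

\bibitem{DujBook} A. Dujella, \emph{Diophantine $m$-tuples and Elliptic Curves}, Springer, Cham, 2024.

\bibitem{DujFib} A. Dujella, Ranks and integer points on elliptic curves induced by Fibonacci triples, arXiv:2609.01789.

\bibitem{DP} A. Dujella and A. Peth\H{o}, Integer points on a family of elliptic curves, \emph{Publ. Math. Debrecen} 56 (2000), 321--335.

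\bibitem{FJ} A. Filipin and A. Jurasi\'c, A polynomial variant of a problem of Diophantus and its consequences, \emph{Glas. Mat. Ser. III} 54 (2019), 21--52.

\bibitem{Ford} K. Ford, The distribution of integers with a divisor in a given interval, \emph{Ann. of Math.} 168 (2008), 367--433.

\bibitem{HB} D. R. Heath-Brown, The density of rational points on curves and surfaces, \emph{Ann. of Math.} 155 (2002), 553--595.

\bibitem{JJ} A. Jurasi\'c and M. Jurasi\'c, Counterexamples to Dujella's conjecture on integral points on the elliptic curve attached to a Diophantine triple, arXiv preprint, August 2026.

\bibitem{Kou} D. Koukoulopoulos, \emph{The Distribution of Prime Numbers}, Amer. Math. Soc., Providence, 2019.

\bibitem{Wal} Y. Walkowiak, Th\'eor\`eme d'irr\'eductibilit\'e de Hilbert effectif, \emph{Acta Arith.} 116 (2005), 343--362.

\end{thebibliography}
\end{document}
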